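\documentclass[11pt]{article}
\usepackage{a4,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newcommand{\1}{\mathbf{1}}
\newcommand{\AG}{{\mathcal{A}(G)}}
\newcommand{\KG}{{\mathcal{K}(G)}}
\newcommand{\RG}{{\mathcal{R}(G)}}
\newcommand{\EW}{{E^\omega}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\Delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\func}{\varphi}
\newcommand{\g}{\mathfrak{g}}

\begin{document}
\title{Analytic factorization by the heat semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of the factorization theorem of Gimperlein,
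Kr\"otz and Lienau: every analytic vector of an $F$-representation of a Lie
group $G$ is a finite sum of vectors $\Pi(\func)w$, where $w$ is analytic and
$\func$ lies in the algebra $\AG$ of superexponentially decaying analytic
functions. The factorization comes from an explicit identity for the heat
semigroup, obtained by integrating by parts in one real variable. A brief
further argument shows that a single term suffices, as these authors conjectured.
\end{abstract}

\section{Introduction}

Let $\mathcal M$ be a module over an algebra $\mathcal A$ without unit, and write
$\mathcal A\cdot\mathcal M$ for the linear span of all products $a\cdot m$. One
says that $\mathcal M$ \emph{factors} if $\mathcal M=\mathcal A\cdot\mathcal M$,
and that it \emph{factors strongly} if each of its elements is a single product.
The model result is due to Dixmier and Malliavin \cite{dixmal}: the smooth
vectors of a Fr\'echet representation $(\pi,E)$ of a Lie group $G$ factor under
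the action
$$\Pi(\func)v=\int_G\func(g)\,\pi(g)v\ dg$$
of the test functions. For the space $\EW$ of analytic vectors, the role of the
test functions is taken by a convolution algebra $\AG$ of analytic functions which
decay faster than every exponential. The definitions are recalled in Sections
\ref{SecRep} and \ref{SecAlg}. Our aim is a simple proof of the following theorem
of Gimperlein, Kr\"otz and Lienau \cite[Theorem 1.1]{gkl}.

\begin{thm}\label{Main}
For every $F$-representation $(\pi,E)$ of a real Lie group $G$,
$$\AG=\AG\ast\AG\qquad\text{and}\qquad \EW=\Pi(\AG)\,\EW=\Pi(\AG)\,E .$$
\end{thm}

The only earlier proof for general $G$ that we know is the original one. It
substitutes the square root of the Laplacian $\D$ into entire functions built from
the error function. The resulting kernels are controlled by the wave equation
calculus of Cheeger, Gromov and Taylor \cite{cgt} and by analyticity theorems of
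Goodman and Browder. A holomorphic regularization of the distance function then
carries the factorization from $L^2(G)$ to orbit maps. None of this is needed
below. Besides standard functional analysis, we use only the classical fact that
solutions of elliptic equations with analytic coefficients are analytic.

We work with the heat semigroup $P_s=e^{-s\D}$, as Nelson \cite{nelson} and
G\r{a}rding \cite{garding} did to show that $\EW$ is dense. For an analytic vector
$v$, the series $u(t)=\sum_k t^{2k}\D^kv/(2k)!$ converges for small $t$ and solves
$u''=\D u$. With the Gaussian
$$h_s(t)=(4\pi s)^{-1/2}e^{-t^2/4s},$$
two integrations by parts give our key identity
\begin{equation}\label{IntroId}
v=P_1\int_{-\eps}^{\eps}h_1(t)u(t)\,dt
+\int_0^1\frac{\eps}{s}\,h_s(\eps)P_s\,u(\eps)\,ds
+\int_0^1 2h_s(\eps)P_s\,u'(\eps)\,ds .
\end{equation}
This is already a factorization. The three operators in it have superexponentially
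decaying kernels because the time $s$ is at most $1$. The kernels are analytic
because $h_s(\eps)$ is exponentially small as $s\to0$.

The series $u$ is taken from \cite{gkl}. Identity \eqref{IntroId} is a form of
Green's formula on a slab, and may also be seen as Bochner's subordination formula
\cite{bochner} for $e^{-\eps\sqrt\D}$, stopped at time $1$. Our weighted estimate
for $P_s$ follows the method of Gaffney and Davies \cite{gaffney,davies}, and
proving analyticity by adding a variable is a well-known device, see \cite{lm}.

In Section \ref{SecStrong}, which is not needed for Theorem \ref{Main}, we extract
a common factor from the three terms of \eqref{IntroId}. This proves the strong
factorization conjectured in \cite[Conjecture 6.4]{gkl}. It was known for $\R^n$
\cite{dpv} and for compact groups \cite{dhv}; see \cite{cdhvz} for a recent
account of the problem.

\section{Representations and Analytic Vectors}\label{SecRep}

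As is implicit in \cite{gkl}, where the Riemannian distance is finite, we take $G$
to be connected. Otherwise one passes to the identity component, which has the
same analytic vectors. A \emph{representation} $(\pi,E)$ is a continuous linear
action of $G$ on a complex Fr\'echet space. It is an \emph{$F$-representation} if
the topology of $E$ is defined by seminorms $p_j$, $j\in\N$, for each of which the
action $G\times(E,p_j)\to(E,p_j)$ is continuous.

A vector $v$ is \emph{analytic} if, in an analytic chart at $\1$, the orbit map
$\gamma_v(g)=\pi(g)v$ extends to a holomorphic $E$-valued map on a complex
neighborhood of $\1$. Since $\gamma_v(gx)=\pi(g)\gamma_v(x)$, this means that
$\gamma_v$ is real analytic on $G$, and it agrees with the definition in
\cite{gkl} (cf.\ \cite[Lemma 4.4]{glockner}). We identify an element $D$ of the
enveloping algebra with the corresponding left invariant differential operator,
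so that $D\gamma_v=\gamma_{Dv}$ for smooth vectors $v$.

The first lemma will be applied both to $G$ and to $G\times G$.

\begin{lem}\label{Series}
Let $v$ be an analytic vector of a representation $(\pi,E)$ of a Lie group, and let
$D$ be an element of degree at most $2$ of its enveloping algebra. There is an
$\eps>0$ such that
$$u(t)=\sum_{k=0}^\infty\frac{t^{2k}}{(2k)!}\,D^kv$$
converges absolutely in every continuous seminorm for $|t|\le2\eps$, and such that
the vectors
\begin{equation}\label{Vi}
v_0=\int_{-\eps}^\eps h_1(t)u(t)\,dt,\qquad v_1=u(\eps),\qquad v_2=u'(\eps)
\end{equation}
are analytic.
\end{lem}

\begin{proof}
Choose a chart centered at $\1$ and $r\in(0,1]$ such that $\gamma_v$ and the
coefficients of $D$ are holomorphic near the closed polydisc of radius $2r$. For a
continuous seminorm $p$, let $|F|_a$ be the supremum of $p(F)$ on the polydisc of
radius $a$. Cauchy's inequalities give $|DF|_a\le M\rho^{-2}|F|_{a+\rho}$ for
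holomorphic $F$ and $r\le a<a+\rho\le 2r$, with $M$ depending only on $D$ and $r$.
Applying this $k$ times with $\rho=r/k$, we get
$$|D^k\gamma_v|_r\le (Mk^2/r^2)^k\,|\gamma_v|_{2r}
\le (2k)!\,(4M/r^2)^k\,|\gamma_v|_{2r}.$$
So for small $\eps$, independent of $p$, the series
$\sum_k t^{2k}D^k\gamma_v(z)/(2k)!$ converges absolutely and uniformly for complex
$|t|\le2\eps$ and $z$ in the polydisc of radius $r$. Its sum is holomorphic in
$(t,z)$ and equals $\gamma_{u(t)}(z)$ for real $z$. Integrating, evaluating and
differentiating in $t$ yields holomorphic extensions of the three orbit maps.
\end{proof}

\section{Spaces of superexponentially decaying functions}\label{SecAlg}

Fix a left invariant Riemannian metric on $G$, with left Haar measure $dg$, and
let $d(g)$ be the distance from $g$ to $\1$. Then $d(gh)\le d(g)+d(h)$ and
$d(g^{-1})=d(g)$. The ball $B=\{d\le1\}$ is compact, and every $g$ is a product of
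at most $d(g)+1$ elements of $B$. This has two familiar consequences
\cite{garding}. First, in an $F$-representation the operator seminorms of $\pi(g)$
are submultiplicative and bounded on $B$, so that
\begin{equation}\label{Growth}
p_j(\pi(g)v)\le C_j\,e^{c_jd(g)}\,p_j(v).
\end{equation}
Second, $B^2\subset FB$ for a finite set $F$, hence $B^{k}\subset F^{k-1}B$.
Thus volume grows at most exponentially, and $e^{-cd}$ is integrable for large $c$.

Let $\RG$ be the Fr\'echet space of continuous functions $\func$ with
$\sup e^{nd}|\func|<\infty$ for all $n\in\N$. The group $G\times G$ acts on it by
$L(g)R(h)\func(x)=\func(g^{-1}xh)$, and by definition $\AG$ is the space of
analytic vectors of this representation. We also use the spaces
$$L^2_n=\{\func\mid \|\func\|_n:=\|e^{nd}\func\|_{L^2(G)}<\infty\}\quad(n\in\Z),
\qquad L^2_\infty=\bigcap_n L^2_n\supset\RG .$$
By \eqref{Growth} and the Cauchy--Schwarz inequality, $(\func,v)\mapsto\Pi(\func)v$
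is a continuous bilinear map $L^2_\infty\times E\to E$ for every
$F$-representation. Fubini's theorem gives $\Pi(\func\ast\psi)=\Pi(\func)\Pi(\psi)$,
where $\func\ast\psi(x)=\int\func(y)\psi(y^{-1}x)\,dy$. One example of an
$F$-representation is $(L,\RG)$, and there $\Pi(\func)\psi=\func\ast\psi$.

Our kernels will lie in the space
$$\KG=\{\kappa\in L^2_\infty\mid \kappa\text{ is an analytic vector of }
(L,L^2_\infty)\text{ and }\kappa(g^{-1})=\kappa(g)\text{ a.e.}\}.$$

\begin{lem}\label{Products}
{\rm(a)} If $\kappa\in\KG\cup\AG$, then $\Pi(\kappa)E\subset\EW$ and
$\kappa\ast\AG\subset\AG$.

{\rm(b)} $\KG\ast\KG\subset\AG$.
\end{lem}

\begin{proof}
Continuous bilinear maps take pairs of holomorphic maps to holomorphic maps. So
(a) follows from $\pi(g)\Pi(\kappa)v=\Pi(L(g)\kappa)v$ and
$L(g)R(h)(\kappa\ast\func)=L(g)\kappa\ast R(h)\func$.

For (b), put $\beta(\func,\psi)(x)=\int\func(y)\psi(x^{-1}y)\,dy$, a continuous
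function of $x$. Since $d(x)\le d(y)+d(x^{-1}y)$, we have
$e^{nd}|\beta(\func,\psi)|\le\|\func\|_n\|\psi\|_n$ for $n\in\N$. Thus
$\beta:L^2_\infty\times L^2_\infty\to\RG$ is continuous. For
$\kappa,\kappa'\in\KG$, symmetry gives $\kappa\ast\kappa'=\beta(\kappa,\kappa')$,
and therefore $L(g)R(h)(\kappa\ast\kappa')=\beta(L(g)\kappa,L(h)\kappa')$.
\end{proof}

\section{Some heat kernel analysis on Lie groups}\label{SecHeat}

Let $(X_j)$ be an orthonormal basis of the Lie algebra $\g$ and put
$\nabla\func=(X_j\func)_j$. The Laplace--Beltrami operator is
$$\D=\nabla^*\nabla=\sum_j\,(-X_j+\tr\ad X_j)\,X_j .$$
On $L^2=L^2(G)$ we give $\nabla$ its maximal domain. Then $\D=\nabla^*\nabla$ is
selfadjoint and nonnegative, and it commutes with left translations and with
complex conjugation. For $\re\zeta>0$ the spectral theorem defines
$P_\zeta=e^{-\zeta\D}$, which depends holomorphically on $\zeta$.

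\begin{lem}\label{Weighted}
For $n,k\ge0$, $\re\zeta>0$, $s>0$ and $\func\in L^2$,
$$\|P_\zeta\func\|_{-n}\le e^{n^2|\zeta|^2/\re\zeta}\,\|\func\|_{-n},\qquad
\|\D^kP_s\func\|_{-n}\le k!\,s^{-k}e^{2n^2s}\,\|\func\|_{-n}.$$
\end{lem}

\begin{proof}
The weight $\omega=e^{-nd}$ is bounded and Lipschitz with $|\nabla\omega|\le
n\omega$. Hence $\func_r=P_{r\zeta}\func$ satisfies, for $r>0$,
\begin{align*}
\frac{d}{dr}\|\omega\func_r\|^2
&=-2\re\big(\zeta\,\langle\nabla\func_r,\nabla(\omega^2\func_r)\rangle\big)\\
&\le-2\re\zeta\,\|\omega\nabla\func_r\|^2
+4n|\zeta|\,\|\omega\nabla\func_r\|\,\|\omega\func_r\|
\ \le\ \frac{2n^2|\zeta|^2}{\re\zeta}\,\|\omega\func_r\|^2 .
\end{align*}
This gives the first bound. The second is Cauchy's inequality for
$\zeta\mapsto P_\zeta\func$ on the disc $|\zeta-s|<s$, where
$|\zeta|^2<2s\re\zeta$.
\end{proof}

Since $L^2$ is continuously and densely embedded in $L^2_{-n}$, the operators
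$P_s$ extend to a strongly continuous semigroup on $L^2_{-n}$. We denote its
generator by $-\D_n$.

\begin{lem}\label{Domain}
If $f\in C^\infty(G)$ and $f,|\nabla f|,\D f\in L^2_{-n}$, then $f\in\dom\D_n$ and
$\D_nf=\D f$.
\end{lem}

\begin{proof}
For $f\in C_c^\infty(G)$ this is inherited from $L^2$. In general, take
$\theta\in C_c^\infty(G)$ with $\int\theta(y^{-1})\,dy=1$, and let $\chi_j$ be the
convolution $1_{B^j}\ast\theta$. Left invariant derivatives fall on $\theta$, so
$\chi_j$, $\nabla\chi_j$ and $\D\chi_j$ are uniformly bounded. On any compact set,
$\chi_j=1$ for large $j$. By dominated convergence, $\chi_jf\to f$ and
$\D(\chi_jf)\to\D f$ in $L^2_{-n}$. The claim follows because $\D_n$ is closed.
\end{proof}

We call a bounded function $T=m(\D)$ of the Laplacian \emph{admissible} if it maps
$L^2$ into $\bigcap_k\dom\D^k$ and there are constants $b,C_n>0$ with
\begin{equation}\label{Admissible}
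\|\D^kT\func\|_{-n}\le C_n\,(2k)!\,b^{2k}\,\|\func\|_{-n}
\qquad(n,k\ge0,\ \func\in L^2).
\end{equation}
Note that $b$ must not depend on $n$. The continuous extension of $T$ to
$L^2_{-n}$ is again written $T$. Our examples are the averages
$$T_i=\int P_s\,d\mu_i(s)\qquad(i=0,1,2)$$
from \eqref{IntroId}. Here $\eps>0$ is fixed, and the $\mu_i$ are the positive
measures
$$\mu_0=\delta_1,\qquad d\mu_1=\frac\eps s\,h_s(\eps)\,ds,\qquad
d\mu_2=2h_s(\eps)\,ds$$
on $(0,1]$. With $c=\eps^2/8$ they satisfy $\int e^{c/s}d\mu_i<\infty$. Since
$s^{-k}\le k!\,c^{-k}e^{c/s}$, Lemma \ref{Weighted} gives
$$\|\D^kT_i\func\|_{-n}\le
e^{2n^2}\,k!^2\,c^{-k}\,\|\func\|_{-n}\int e^{c/s}\,d\mu_i(s).$$
As $k!^2\le(2k)!$, the operators $T_i$ are admissible.

The next proof uses Petrowsky's theorem: \emph{if $A$ is an elliptic differential
operator with real analytic coefficients, then every distribution $U$ with $AU=0$
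is a real analytic function} \cite[Theorem 8.6.1]{hormander}.

\begin{thm}\label{Kernel}
For every admissible $T$ there is a $\kappa_T\in\KG$ such that
\begin{equation}\label{KernelFormula}
T\func(x)=\int_G\kappa_T(x^{-1}y)\,\func(y)\,dy\qquad(n\ge0,\ \func\in L^2_{-n}).
\end{equation}
\end{thm}

\begin{proof}
Let $\Omega$ be the image under $\exp$ of a small open ball around $0\in\g$, and
put $Z=(-\frac1{2b},\frac1{2b})\times\Omega$. Let $\mathcal H$ be the closed
subspace of $L^2(Z)$ consisting of the solutions of the elliptic equation
$\partial_t^2U=\D U$. Each $U\in\mathcal H$ is analytic. Write $c_\alpha(U)$ for the
Taylor coefficients at $0$ of $X\mapsto U(0,\exp X)$. They are continuous in $U$,
by the closed graph theorem for $\mathcal H\to C^\infty(Z)$. The closed, convex,
symmetric sets $\{U\mid |c_\alpha(U)|\le M^{|\alpha|+1}\text{ for all }\alpha\}$,
$M\in\N$, cover $\mathcal H$. By Baire's theorem one of them is a neighborhood of
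$0$, so there are $C,M$ with
$$|c_\alpha(U)|\le CM^{|\alpha|}\,\|U\|_{L^2(Z)}\qquad(U\in\mathcal H).$$

For $\func\in L^2$, \eqref{Admissible} shows that
$$U_\func(t,\cdot)=\sum_{k=0}^\infty\frac{t^{2k}}{(2k)!}\,\D^kT\func$$
converges in each $L^2_{-n}$, uniformly for $|t|\le\frac1{2b}$, with norm at most
$2C_n\|\func\|_{-n}$. Termwise differentiation gives $U_\func\in\mathcal H$, and
$U_\func(0,\cdot)=T\func$. Hence $T\func$ is analytic on $\Omega$, and by left
invariance on all of $G$. Moreover
$|c_\alpha(U_\func)|\le C'_nM^{|\alpha|}\|\func\|_{-n}$. By the Riesz
representation theorem, $c_\alpha(U_\func)=\int\kappa_\alpha\func$ for functions
$\kappa_\alpha$ with
$$\|\kappa_\alpha\|_n\le C_n'\,M^{|\alpha|}\qquad\text{for all }n\ge0 .$$

Put $\kappa_T=\kappa_0$, so that $T\func(\1)=\int\kappa_T\func$. Left invariance of
$T$ gives $T\func(x)=\int(L(x)\kappa_T)\,\func$. This is \eqref{KernelFormula} for
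$\func\in L^2$, and it extends to $L^2_{-n}$ by density. Comparing with the Taylor
series of $T\func(\exp X)$, we find
$$L(\exp X)\,\kappa_T=\sum_\alpha X^\alpha\kappa_\alpha$$
for small $X$. The series converges in $L^2_\infty$ on the complex polydisc of
radius $1/M$, so $\kappa_T$ is an analytic vector of $(L,L^2_\infty)$. Finally,
$\int(T\func)\psi=\int\func\,(T\psi)$ because $\D$ is real and selfadjoint. Thus
$\kappa_T(x^{-1}y)=\kappa_T(y^{-1}x)$ almost everywhere, and $\kappa_T\in\KG$.
\end{proof}

\section{Proof of the Factorization Theorem}\label{SecProof}

Let $(\pi,E)$ be an $F$-representation. Fix $\lambda\in E'$ and consider the matrix
coefficients $f_w(g)=\lambda(\pi(g)w)$. By \eqref{Growth}, there is an $n$ for which
$w\mapsto f_w$ maps $E$ continuously into $L^2_{-n}$. For admissible $T$, the
substitution $y\mapsto xy$ in \eqref{KernelFormula} shows that
\begin{equation}\label{Transfer}
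Tf_w=f_{\Pi(\kappa_T)w}\qquad(w\in E).
\end{equation}

\begin{lem}\label{ThreeTerms}
Let $v\in E$ be a smooth vector such that $u(t)=\sum_k t^{2k}\D^kv/(2k)!$ converges
absolutely in every continuous seminorm for $|t|\le2\eps$. Then, with $v_0,v_1,v_2$
as in \eqref{Vi},
$$v=\Pi(\kappa_{T_0})v_0+\Pi(\kappa_{T_1})v_1+\Pi(\kappa_{T_2})v_2 .$$
\end{lem}

\begin{proof}
For a smooth vector $w$ we have $X_jf_w=f_{X_jw}$ and $\D f_w=f_{\D w}$. So Lemma
\ref{Domain} gives $\D_nf_{\D^kv}=f_{\D^{k+1}v}$ for all $k$. Therefore
$U(t)=f_{u(t)}$ is an even power series which converges for $|t|<2\eps$ in the
graph norm of $\D_n$, and $U''=\D_nU$. The key identity (Lemma \ref{KeyId}) for the
semigroup $P_s$ on $L^2_{-n}$, followed by \eqref{Transfer}, yields
$$f_v=\sum_{i=0}^2T_if_{v_i}=\sum_{i=0}^2f_{\Pi(\kappa_{T_i})v_i}.$$
The outer terms are continuous functions, so they agree at $\1$. Since
$\lambda\in E'$ was arbitrary, the lemma follows.
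\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Lemma \ref{Series} with $D=\D$ and Lemma \ref{ThreeTerms} show that
$\EW\subset\Pi(\KG)\,\EW$. Using this twice, and then Lemma \ref{Products}, we obtain
$$\EW\subset\Pi(\KG\ast\KG)\,\EW\subset\Pi(\AG)\,\EW\subset\Pi(\AG)\,E\subset\EW .$$

Now let $v\in\AG$. Apply Lemma \ref{Series} to the representation of $G\times G$ on
$\RG$, taking for $D$ the Laplacian of the first factor. It gives
$v_0,v_1,v_2\in\AG$, and Lemma \ref{ThreeTerms} for $(L,\RG)$ gives
$v=\sum_i\kappa_{T_i}\ast v_i$. Hence $\AG\subset\KG\ast\AG$, and as before
\[\AG\subset\KG\ast\KG\ast\AG\subset\AG\ast\AG\subset\AG .\qedhere\]
\end{proof}

A smooth vector which satisfies the hypothesis of Lemma \ref{ThreeTerms} for some
$\eps>0$ is called \emph{$\D$-analytic}. Lemmas \ref{Series}, \ref{ThreeTerms} and
\ref{Products}(a) also recover the following consequence drawn in \cite{gkl}.

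\begin{cor}
In an $F$-representation, the analytic and the $\D$-analytic vectors coincide.
\end{cor}

\section{Strong Factorization}\label{SecStrong}

The three operators $T_i$ have a common factor, and this leads to a sharper
result.

\begin{thm}\label{Strong}
Let $(\pi,E)$ be an $F$-representation of $G$. Every $v\in\EW$ is of the form
$\Pi(\func)w$ with $\func\in\AG$ and $w\in\EW$. Every element of $\AG$ is of the form
$\func\ast\psi$ with $\func,\psi\in\AG$.
\end{thm}

We divide by an entire function without zeros, as was done for $\R$ in
\cite[Section 6.2]{gkl} and for $\R^n$ in \cite{dpv}. For $N\ge0$ let
$$S_N=\{z\in\C\mid|\im z|\le\re z+N\}=S_0-N .$$

\begin{lem}\label{Entire}
Let $m$ be entire and $a>0$. If $m(z)\,e^{a\sqrt{|z|}}$ is bounded on every $S_N$,
then $m(\D)$ is admissible.
\end{lem}

\begin{proof}
Given $n$, put $N=2n^2+1$. For $z\in\partial S_N$ choose $\zeta=1\pm i$ with
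$\re(\zeta z)=-N$. Then $(\D-z)^{-1}=\zeta\int_0^\infty e^{r\zeta z}P_{r\zeta}\,dr$,
and Lemma \ref{Weighted} gives
$\|(\D-z)^{-1}\func\|_{-n}\le\sqrt2\,\|\func\|_{-n}$. By Cauchy's formula and the
spectral theorem,
$$\D^km(\D)=\frac1{2\pi i}\int_{\partial S_N}z^k\,m(z)\,(z-\D)^{-1}\,dz .$$
Since $|z|^k\le(2k)!\,(2/a)^{2k}e^{a\sqrt{|z|}/2}$, we obtain \eqref{Admissible}
with $b=2/a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Strong}]
Write $v=\sum_i\Pi(\kappa_{T_i})v_i$ as in Section \ref{SecProof}. We have
$T_i=m_i(\D)$ for the entire functions $m_i(z)=\int e^{-sz}\,d\mu_i(s)$. On $S_0$,
$|z|\le2\re z$ and hence $s\re z+\eps^2/(8s)\ge\frac\eps2\sqrt{|z|}$. A shift by $N$
changes $|e^{-sz}|$ by a factor of at most $e^N$, so
$$|m_i(z)|\le C_N\,e^{-\frac\eps2\sqrt{|z|}}\qquad(z\in S_N).$$
Next consider the entire function
$$\ell(z)=\int_0^1(1-e^{-sz})\,s^{-3/2}\,ds .$$
For $\re z\ge0$ the same integral over $(0,\infty)$ equals $2\sqrt{\pi z}$. Thus
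$|\ell(z)-2\sqrt{\pi z}|\le4$ there, and also
$|\ell(z-N)-\ell(z)|\le\int_0^1(e^{sN}-1)s^{-3/2}ds<\infty$. It follows that
$$\sqrt{|z|}-C_N\le\re\ell(z)\le4\sqrt{|z|}+C_N\qquad(z\in S_N).$$
With $q=e^{-\eps\ell/32}$, Lemma \ref{Entire} therefore shows that $Q=q(\D)$ and
$T_i'=(m_i/q^2)(\D)$ are admissible. The equality $T_i=Q^2T_i'$ extends from $L^2$ to
every $L^2_{-n}$, so by \eqref{Transfer}
$$v=\Pi(\kappa_Q\ast\kappa_Q)\,w,\qquad w=\sum_{i=0}^2\Pi(\kappa_{T_i'})\,v_i .$$
By Lemma \ref{Products}, $\kappa_Q\ast\kappa_Q\in\AG$ and $w\in\EW$. For the
representation $(L,\RG)$ and $v\in\AG$ we may take $v_i\in\AG$, and then the same
lemma gives $w\in\AG$.
\end{proof}

\appendix
\section{An Identity for Semigroups}

Here is the computation behind \eqref{IntroId}.

\begin{lem}\label{KeyId}
Let $(P_s)$ be a strongly continuous semigroup on a Banach space, with generator
$-A$. Let $U:[-\eps,\eps]\to\dom A$ be even and of class $C^2$ for the graph norm,
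with $U''=AU$. Then
$$U(0)=P_1\int_{-\eps}^{\eps}h_1(t)U(t)\,dt
+\int_0^1\frac{\eps}{s}\,h_s(\eps)P_s\,U(\eps)\,ds
+\int_0^1 2h_s(\eps)P_s\,U'(\eps)\,ds .$$
\end{lem}

\begin{proof}
Put $W(s)=\int_{-\eps}^\eps h_s(t)U(t)\,dt$, so that $W(s)\to U(0)$ as $s\to0$. Since
$\partial_sh_s=h_s''$, two integrations by parts give
$$W'(s)=\big[h_s'U-h_sU'\big]_{-\eps}^{\eps}+\int_{-\eps}^\eps h_sU''\,dt
=-\frac\eps s\,h_s(\eps)U(\eps)-2h_s(\eps)U'(\eps)+AW(s).$$
Now integrate $\frac{d}{ds}\big(P_sW(s)\big)=P_s\big(W'(s)-AW(s)\big)$ from $0$ to $1$.
\end{proof}

\end{document}
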